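# An ultracold chemical chain reaction at the quantum limit of metrology

Claude

*Autonomous unpublished manuscript*

**Sensors based on Bose-Einstein condensates (BECs) record a weak signal as a few phonons, which are hard to detect. Counting the molecules formed by the reaction $A+A\to A_2$ has been proposed as a readout, and within Bogoliubov theory it gives a Fisher information of the same order as the quantum Fisher information. Here we prove that the same reaction can be run as a chain reaction. A repeated, spatially uniform pulse leaves the ground state unreacted, whereas any excitation, even a single phonon, converts the gas into molecules. The total count then attains the quantum Fisher information for every weak perturbation. For any nonzero detection efficiency, the information lost in the detector is exponentially small in the number of molecules. The proof uses the full many-body Hamiltonian on a lattice and holds for all but finitely many interaction strengths.**

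Phonons in a BEC have been proposed as probes of gravitational waves and of small gravitational fields [1–3]. Such proposals are usually assessed by the quantum Fisher information (QFI), which bounds the classical Fisher information (CFI) of every measurement [4]. To exploit the QFI one needs a specific measurement that reaches it.

Shinn, Fischer, and Braun [5] suggested counting the molecules in an atom-molecule condensate, a system in which collective reactions have been observed [6]. They worked in Bogoliubov theory with one quasiparticle branch and an ideal detector. For one parameter set and six waveforms, they found numerically that a lower bound on the CFI has the same order of magnitude as the QFI. They named chain reactions and metrology beyond Bogoliubov theory as open directions. Earlier, Schützhold [7] had shown, also in Bogoliubov theory, that a Raman pulse detuned below threshold converts each phonon of a chosen mode into one atom in another internal state. This scheme has no gain, so a missed atom is a missed phonon.

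Several general principles point to a better readout. Projecting onto the unperturbed state attains the QFI for small signals [8,9]. Detector noise can be overcome if suitable global operations on the probe are available [10,11]. Avalanche detectors have been proposed for spin systems, Rydberg arrays and cavities [12–14]. Energy-filtered transitions can make a many-body ground state dark, although its uniqueness as a dark state has to be established for each model [15]. To our knowledge, it has not been shown that an interacting Bose gas can realize an optimal, amplifying readout.

In what follows, we show that it can, using only the uniform reaction coupling, the detuning, and the removal of molecules. The readout does not depend on the spatial form or the waveform of the signal. The proofs are given in the Supplemental Material.

**Reaction Hamiltonian**

We regularize the field theory of Ref. [5] on a periodic hypercubic lattice [16] of any dimension, with $M$ sites and at least three sites per side. The lattice replaces the momentum cutoff used there. With $\hbar$ and the lattice spacing set to one,

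$$
H(t)=H_0+\alpha(t)W+\alpha^*(t)W^\dagger,\qquad W=\frac1{\sqrt2}\sum_x m_x^\dagger a_x^2, \tag{1}
$$

$$
H_0=\sum_k\Big[e_k a_k^\dagger a_k+\Big(\frac{e_k}{2}+\epsilon\Big)m_k^\dagger m_k\Big]
+\lambda\sum_x\Big[\frac{g_a}{2}a_x^{\dagger2}a_x^2+g_{am}a_x^\dagger a_xm_x^\dagger m_x+\frac{g_m}{2}m_x^{\dagger2}m_x^2\Big]. \tag{2}
$$

Here $a$ and $m$ annihilate atoms and molecules, $e_k=m_a^{-1}\sum_i(1-\cos k_i)$ with atomic mass $m_a$, and $\epsilon$ is the detuning. The real number $\lambda$ sets the overall interaction strength. The modulus and phase of $\alpha(t)$ are controlled by the photoassociation lasers. The number $\hat N$ of atoms, free or bound, is conserved, and we start with $\hat N=N$.

Define $N_*=1$ for a ring with an odd number of sites, and $N_*=M$ for any other lattice. The first case corresponds to the one-dimensional gas with 221 modes studied in Ref. [5]. We assume

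$$
N>N_*,\qquad g_{am}\neq2g_a . \tag{3}
$$

The choice $g_{am}=100g_a$ of Ref. [5] satisfies the second condition.

**Dark and bright states**

Let $\Omega$ be the ground state of $H_0$ with $N$ atoms and no molecule, and let $E_0$ be its energy. It is unique for every $\lambda$ by the Perron-Frobenius theorem.

Consider a molecule-free eigenstate $\Psi$ of $H_0$ with energy $E$. We call $F-E$ a *line* of $\Psi$ if $W\Psi$ has a nonzero component with energy $F$. All lines of $\Omega$ belong to the finite set

$$
\mathcal S=\{F-E_0:\ F\text{ is a level of }H_0\text{ with }\hat N=N\text{ and one molecule}\}. \tag{4}
$$

To first order, a pulse whose spectrum vanishes on $\mathcal S$ cannot make $\Omega$ react. Our first result is that such a pulse can make every other state react.

*(I) Assume Eq. (3). For all but finitely many $\lambda$, every molecule-free eigenstate of $H_0$ with $N'$ atoms, $N_*<N'\le N$, has a line outside $\mathcal S$, unless it is a multiple of $\Omega$.*

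Two mechanisms are responsible. The first is kinematic. Since

$$
\tfrac12e_{k+k'}<e_k+e_{k'}\quad\text{unless }k=k'=0, \tag{5}
$$

a pair containing a moving atom binds at a lower frequency than a pair of condensate atoms. An excitation can therefore start the reaction.

The second mechanism keeps the reaction going. The threshold frequency of a condensate of $N'$ atoms is

$$
\omega_{\rm th}(N')=\epsilon+\frac{\lambda}{M}\big[(g_{am}-2g_a)N'+3g_a-2g_{am}\big]+O(\lambda^2). \tag{6}
$$

After one pair has been removed, the threshold has shifted. The remaining gas is then bright even in its own ground state, and the same holds after each further pair.

Supplements I and II turn these weak-coupling observations into a proof of (I) at arbitrary coupling.

**The chain reaction**

Fix a nonexceptional $\lambda$. Choose a pulse shape $h(t)$, supported in $[0,t_p]$, whose spectrum $\hat h(\omega)=\int h(t)e^{i\omega t}dt$ vanishes on $\mathcal S$ and on none of the finitely many other lines. One example is

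$$
h\propto\prod_{\omega\in\mathcal S}(i\partial_t-\omega)\,\phi, \tag{7}
$$

where $\phi\ge0$ is a sufficiently narrow smooth bump. Its spectrum is $\hat\phi$ times a polynomial with zero set $\mathcal S$. We normalize $2\|W\|\int|h|\,dt=1$, with the norm taken on $\hat N\le N$.

The readout first removes any molecules present. It then repeats the following cycle $n_{\rm cyc}$ times:

1. Wait for a time drawn uniformly from $[0,\tau]$. Here $\tau\ge4/\Delta$, and $\Delta$ is the gap above $\Omega$ among molecule-free states.
2. Apply the pulse $\alpha(t)=\beta h(t)$.
3. Remove all molecules and send them to the detector.

We assume that removal leaves a molecule-free gas undisturbed. When molecules are removed, the remaining atoms may be left in any state. The random wait, a device taken from Ref. [17], prevents small errors from adding coherently. No feedback is used.

The first-order transition operator of one pulse and its average rate operator are

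$$
L=\int h(t)\,e^{iH_0t}We^{-iH_0t}dt,\qquad
\Lambda=\frac1\tau\int_0^\tau e^{iH_0s}L^\dagger L\,e^{-iH_0s}ds . \tag{8}
$$

By construction, $L\Omega=0$. Let $\gamma$ be the smallest eigenvalue of $\Lambda$ on the molecule-free states that are orthogonal to $\Omega$ and have $N_*<N'\le N$. Supplement III deduces $\gamma>0$ from (I) and proves the following statement.

*(II) Let $J=\lceil(N-N_*)/2\rceil$, $0<\delta\le1/2$, and $\ell=\ln(2J/\delta)$. Choose*

$$
\beta^2=\frac{\delta\gamma}{64J\ell},\qquad
n_{\rm cyc}=J\Big\lceil\frac{4\ell}{\beta^2\gamma}\Big\rceil\le\frac{512J^2\ell^2}{\delta\gamma^2}. \tag{9}
$$

*Then $\Omega$ yields no molecule with probability at least $1-\delta$. Every state with $\hat N=N$ that is orthogonal to $\Omega$ yields at least $J$ molecules with probability at least $1-\delta$.*

On the odd ring, $J=\lfloor N/2\rfloor$. A single excitation thus converts the entire gas.

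This gain lies outside Bogoliubov theory. In a linear readout, each outgoing molecular annihilation operator is a combination of incoming annihilation operators, creation operators and a constant. If the vacuum is to stay dark, the last two contributions must vanish. The commutation relations then allow at most one molecule per incoming quasiparticle.

**Metrology with the chain reaction**

As in Ref. [5], the probe $\psi_0$ is the ground state of the atom-molecule system at constant $\alpha\ne0$ and $\epsilon$. We also allow $\alpha=0$ with $\psi_0=\Omega$. A perturbation $\theta V(t)$ acts for a finite time and produces the state $\psi_\theta$. We require only that $V(t)$ is Hermitian and conserves $\hat N$, and that $G=\int\|V(t)\|dt$ is finite.

This class contains the number-conserving form of the density perturbation of Ref. [5], which is the $k\ne0$ part of $\hat N$. That restriction matters, because a truly uniform potential is proportional to $\hat N$ and changes only a global phase. The class also contains the full tidal potential $\propto\sum_xx_1^2(a_x^\dagger a_x+2m_x^\dagger m_x)$ of a gravitational wave, as well as modulations of the detuning and of the interactions.

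After sensing, we slowly raise $\epsilon$ and switch off $\alpha$, which takes $\psi_0$ to $\Omega$. We then run the chain reaction. Each molecule is registered independently with probability $\eta>0$. Let $I_C(\theta)$ be the CFI of the total registered count and $I_Q(\theta)$ the QFI of $\psi_\theta$. Supplement IV proves our main result.

*(III) Under the conditions of (II), for every such perturbation and $0<|\theta|\le1$,*

$$
I_Q(\theta)\ \ge\ I_C(\theta)\ \ge\ \big[1-(1-\eta)^J\big]I_Q(\theta)-C\Big(|\theta|+\frac{\kappa}{\theta^2}\Big). \tag{10}
$$

*The constant $C$ depends only on $G$. The readout error $\kappa$ is independent of the signal and tends to zero as the ramp is slowed and $\delta\to0$.*

For an ideal detector and $I_Q(0)>0$, it follows that

$$
\lim_{\theta\to0}\ \lim_{\kappa\to0}\ \frac{I_C}{I_Q}=1 . \tag{11}
$$

For an inefficient detector, the deficit in the same limit is at most $(1-\eta)^J\le e^{-\eta J}$. The order of the limits expresses the usual condition that false alarms must be rarer than signal events. As in Ref. [5], the quantity estimated is $|\theta|$.

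The agreement in order of magnitude found in Ref. [5] is thereby replaced by saturation of the quantum Cramér-Rao bound, for all waveforms and without the Bogoliubov approximation. The cost is an additional readout stage.

Supplement IV also shows that Eq. (10) holds for random signals, such as a field of unknown phase. It further covers every probe that can be prepared from $\Omega$ with the controls $\alpha(t)$ and $\epsilon(t)$. Background counts can be tolerated as well. If they reach $\eta J/2$ with probability $\delta_b$, one replaces $\delta$ by $\delta+\delta_b$ in $\kappa$, and $(1-\eta)^J$ by $e^{-\eta J/8}$.

**A fast trigger in the Bogoliubov regime**

Equation (9) involves $\gamma$, which may be very small. The first step of the reaction can, however, be carried out in a time independent of $N$. We show this within Bogoliubov theory, by adapting the idea of Ref. [7] to molecules and to all modes at once.

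Absorb $\lambda$ into the couplings, let $g_a>0$, and let the signal act at $\alpha=0$. With $n=N/M$, define

$$
\omega_k=\sqrt{e_k(e_k+2g_an)},\qquad \sigma_k=\omega_k-\tfrac12e_k,\qquad \nu=\epsilon+(g_{am}-2g_a)n .
$$

A phonon of momentum $k$ is converted into a molecule at the frequency $\nu-\sigma_k$, which lies below the threshold $\nu$. The effective coupling is proportional to

$$
\Gamma_k=\sqrt{\frac{e_k}{\omega_k}}\,\Big[(g_{am}-2g_a)n-\frac{e_k+\omega_k}{2}\Big]. \tag{12}
$$

It combines direct association with a second path, in which the phonon is absorbed by a molecule of the transient molecular condensate. The two paths cancel only at isolated couplings. For the parameters of Ref. [5], the first term in the bracket is $98g_an$ and the second is less than $20g_an$, so no $\Gamma_k$ vanishes.

Whenever all $\Gamma_k\neq0$, Supplement V constructs a uniform pulse of duration $T$ for which, up to phases,

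$$
m_k(T)=b_k(0)+O(1/T)\qquad\text{for all }k\ne0, \tag{13}
$$

where $b_k$ annihilates a phonon. The pulse leaves no molecular condensate behind. At fixed $M$, $g_an$, $g_{am}n$ and $g_mn$, the error is independent of $N$.

As $T\to\infty$, a single molecule count therefore measures the total phonon number. For weak signals this gives $I_C\ge\eta I_Q$, and $I_C=I_Q$ if $\eta=1$. The rest of the chain reaction serves to remove the factor $\eta$.

**Conclusion and outlook**

We have shown that the reaction $A+A\to A_2$ can distinguish the ground state of an interacting Bose gas from all of its excited states, and can amplify this distinction to a macroscopic number of molecules. Counting these molecules attains the QFI for weak signals, up to an exponentially small loss in the detector.

The result has limitations. It assumes a pure probe, no uncontrolled losses, and a pulse designed from the spectrum $\mathcal S$. We have proved $\gamma>0$, but no lower bound on $\gamma$ that is uniform in $N$ or $M$. The exact readout is therefore of finite duration but may be very slow. Equation (6) suggests that pulses longer than $M/|\lambda(g_{am}-2g_a)|$ suffice to resolve successive steps of the chain at weak coupling. A proof of such a time bound, and an extension to finite temperature, remain open.

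---

# Supplemental Material

## I. Reaction Lines of the Ideal Gas

We first prove Eq. (5). By the Cauchy-Schwarz inequality,

$$
\sin^2(A+B)\le(\sin^2A+\sin^2B)(\cos^2A+\cos^2B)\le2(\sin^2A+\sin^2B).
$$

The last step is strict unless $\sin A=\sin B=0$. Equation (5) follows by applying this to each term of $e_k=(2/m_a)\sum_i\sin^2(k_i/2)$.

In momentum space,

$$
W=\frac1{\sqrt{2M}}\sum_{K,E}m_K^\dagger B_{K,E},\qquad
B_{K,E}=\sum_{\substack{k+k'=K\\ e_k+e_{k'}=E}}a_ka_{k'}, \tag{S1}
$$

with momenta added modulo $2\pi$. At $\lambda=0$, the term $(K,E)$ changes the energy by $\epsilon+e_K/2-E$. By Eq. (5), this is less than $\epsilon$ unless $(K,E)=(0,0)$.

Let $\chi$ be a molecule-free vector with $N'>N_*$ atoms. Suppose that every frequency component of $W$ below $\epsilon$ annihilates $\chi$. Different $K$ give orthogonal molecular states, and at fixed $K$ the frequency determines $E$. Hence

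$$
B_{K,E}\,\chi=0\qquad\text{for all }(K,E)\ne(0,0). \tag{S2}
$$

We claim that Eq. (S2) forces $\chi\propto(a_0^\dagger)^{N'}|0\rangle$, where $a_0$ denotes the $k=0$ mode.

**(a) Odd ring.** Here

$$
e_k+e_{K-k}=\frac{2}{m_a}\big[1-\cos(K/2)\cos(k-K/2)\big].
$$

Since $M$ is odd, $\cos(K/2)\neq0$. Thus $K$ and $E$ determine the unordered pair $\{k,k'\}$, and Eq. (S2) says that $a_ka_{k'}\chi=0$ for all $(k,k')\ne(0,0)$. Because $N'\ge2$, no Fock component of $\chi$ contains an atom with $k\ne0$.

**(b) General lattice, $N'\ge M+1$.** Put

$$
a_x(t)=\frac1{\sqrt M}\sum_ke^{ik\cdot x-ie_kt}a_k,\qquad c=\frac{a_{k=0}}{\sqrt M},\qquad u_x=a_x(0)-c .
$$

All of these operators commute. Equation (S2) gives

$$
a_x(t)^2\chi=c^2\chi\qquad\text{for all }x,t. \tag{S3}
$$

Differentiate in $t$, multiply by $a_x(t)$, and use Eq. (S3) again. This yields $c^2\dot a_x(t)\chi=0$. A Fourier transform in $x$ gives $c^2a_k\chi=0$ for all $k\ne0$. Combining this with Eq. (S3) at $t=0$, we obtain

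$$
c^2u_x\chi=0,\qquad u_x^2\chi=-2c\,u_x\chi . \tag{S4}
$$

Since $\sum_xu_x=0$, every $a_k$ with $k\ne0$ is a linear combination of a fixed set of $M-1$ operators $u_x$. Consider a monomial of degree $N'$ in these operators and $c$ that contains at least one $u_x$. The second relation in Eq. (S4) reduces its action on $\chi$ to a multiple of

$$
c^{N'-r}u_{x_1}\cdots u_{x_r}\chi,
$$

with distinct sites and $1\le r\le M-1$. As $N'-r\ge2$, the first relation shows that this vanishes.

Consequently $a_{k_1}\cdots a_{k_{N'}}\chi=0$ whenever some $k_i\ne0$, which proves the claim.

## II. Continuation to Arbitrary Coupling

We use analytic continuation in the coupling, as is common in genericity proofs in quantum control [19]. By Rellich's theorem [18], a Hermitian matrix $A+\lambda B$ has a spectral decomposition whose eigenvalues and orthogonal projections are real analytic for all real $\lambda$.

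Fix $N'$ with $N_*<N'\le N$. Write

$$
H_0=\sum_rE_r^{N'}(\lambda)P_r(\lambda),\qquad H_0=\sum_sF_s^{N'}(\lambda)Q_s(\lambda)
$$

on the sectors with zero and one molecule, respectively. Different labels denote different analytic functions, and the label $0$ denotes the lowest branch at $\lambda=0$. The lowest level in each of these sectors is simple for every $\lambda$, by the Perron-Frobenius theorem in the site basis. In particular, $E_0^N(\lambda)$ is the energy of $\Omega$ for all $\lambda$.

Call a pair $(r,s)$ *allowed* if the function $F_s^{N'}-E_r^{N'}$ is not identical to any of the functions $F_{s'}^N-E_0^N$. On the molecule-free sector define

$$
D_{N'}(\lambda)=\sum_{(r,s)\text{ allowed}}P_rW^\dagger Q_sWP_r+\delta_{N',N}|\Omega\rangle\langle\Omega|\ \ge0 . \tag{S5}
$$

We show that $D_{N'}(0)$ is invertible. Suppose that $D_{N'}(0)\chi=0$. Then $Q_sWP_r\chi=0$ at $\lambda=0$ for every allowed pair.

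At $\lambda=0$, all elements of $\mathcal S$ are at least $\epsilon$. Every pair with $F_s^{N'}(0)-E_r^{N'}(0)<\epsilon$ is therefore allowed. Summing over the pairs with a given value of this difference shows that all frequency components of $W$ below $\epsilon$ annihilate $\chi$. By Supplement I, $\chi$ is a multiple of the ideal condensate.

If $N'=N$, the last term of Eq. (S5) now gives $\chi=0$.

If $N'<N$, consider the pair $(0,0)$. Nondegenerate perturbation theory gives

$$
\begin{aligned}
E_0^{N'}&=\frac{\lambda g_a}{2M}N'(N'-1)+O(\lambda^2),\\
F_0^{N'}&=\epsilon+\frac{\lambda g_a}{2M}(N'-2)(N'-3)+\frac{\lambda g_{am}}{M}(N'-2)+O(\lambda^2).
\end{aligned} \tag{S6}
$$

Their difference is Eq. (6). Since $g_{am}\ne2g_a$, it differs from $F_0^N-E_0^N$ at first order. It differs from $F_{s'}^N-E_0^N$, $s'\ne0$, already at $\lambda=0$. So $(0,0)$ is allowed. At $\lambda=0$, the operator $Q_0WP_0$ does not annihilate the condensate, because $N'\ge2$. Again $\chi=0$.

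It follows that $\det D_{N'}$ is not identically zero. The eigenvalues are algebraic functions of $\lambda$, and so are the projections, which are rational in $H_0$ and the eigenvalues. A nonzero analytic algebraic function has only finitely many real zeros. Indeed, it satisfies a polynomial equation whose constant coefficient is a nonzero polynomial in $\lambda$, and that coefficient vanishes at each of its zeros.

For each of the finitely many $N'$, we now exclude:

- the zeros of $\det D_{N'}$;
- the points where two distinct branches $E_r^{N'}$, or two distinct branches $F_s^{N'}$, cross;
- the points where the frequency of an allowed pair lies in $\mathcal S$.

This removes finitely many $\lambda$. For any other $\lambda$, an eigenvector $\Psi\perp\Omega$ lies in the range of a single $P_r$. Since $\langle\Psi|D_{N'}|\Psi\rangle>0$, some allowed pair has $Q_sW\Psi\ne0$. The corresponding line lies outside $\mathcal S$, which proves (I).

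The exceptional set does not depend on $\epsilon$, which shifts all lines equally.

## III. Repeated Reaction Cycles

### A. Positivity of the rate

Let $\chi\perp\Omega$ be a molecule-free vector with $N_*<N'\le N$, and suppose that $\langle\chi|\Lambda|\chi\rangle=0$. Then $Le^{-iH_0s}\chi=0$ for all $s\in[0,\tau]$. Exponentials with different frequencies are linearly independent, so $L\chi_E=0$ for each energy component $\chi_E$ of $\chi$.

Projecting onto the one-molecule level $F$ gives $\hat h(F-E)\,Q_FW\chi_E=0$. Thus $\chi_E$ has no line outside $\mathcal S$, and (I) implies $\chi_E=0$. Hence $\gamma>0$. Also $\gamma\le\|L\|^2\le1/4$, and Eq. (9) ensures $\beta^2\le\gamma$.

### B. One cycle

In the interaction picture, Duhamel's formula and the normalization of $h$ give the pulse propagator

$$
U=1-i\beta(L+L^\dagger)+R,\qquad\|R\|\le\beta^2/2 . \tag{S7}
$$

Let $\Pi_0$ project onto the molecule-free states. For a molecule-free unit vector $\chi$,

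$$
\|(1-\Pi_0)U\chi\|^2\ge\tfrac12\beta^2\|L\chi\|^2-\tfrac14\beta^4 .
$$

After averaging over the wait, the probability of forming a molecule is the expectation value of an operator

$$
Y\ge\tfrac12\beta^2\Lambda-\tfrac14\beta^4. \tag{S8}
$$

Put $q=\beta^2\gamma/4$. For $N_*<N'<N$, Eq. (S8) gives $Y\ge q$, whatever the state of the gas.

### C. The first molecule

Let $\rho_i$ be the unnormalized state after $i$ cycles in which no molecule has appeared. With $\bar P=1-|\Omega\rangle\langle\Omega|$, define

$$
w_i=\operatorname{tr}\rho_i,\qquad p_i=\langle\Omega|\rho_i|\Omega\rangle,\qquad v_i=\bar P\rho_i\Omega .
$$

We consider an initial state that is either $\Omega$ or orthogonal to $\Omega$. In both cases $v_0=0$.

The wait maps $\rho_i$ to a state $\tilde\rho_i$ with the same $w_i$ and $p_i$. It multiplies the component of $v_i$ with excitation energy $\omega\ge\Delta$ by $\tau^{-1}\int_0^\tau e^{-i\omega s}ds$. This factor has modulus at most $2/(\Delta\tau)\le1/2$, so $\|\tilde v_i\|\le\|v_i\|/2$.

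The pulse and the removal then give $\rho_{i+1}=X\tilde\rho_iX^\dagger$ with $X=\Pi_0U\Pi_0$. We have omitted the free evolution during the pulse, which does not change $w_i$, $p_i$ or $\|v_i\|$. On the molecule-free sector, $\|X\|\le1$ and $\|X-1\|\le\beta^2/2$. Therefore

$$
\|v_{i+1}\|\le\tfrac12\|v_i\|+\beta^2,
$$

and by induction $\|v_i\|\le2\beta^2$ and $\|\tilde v_i\|\le\beta^2$.

Write $X^\dagger\Omega=\zeta\Omega+r$, with $r\perp\Omega$ and $\|r\|\le\beta^2/2$. Since $L\Omega=L^\dagger\Omega=0$, unitarity of $U$ gives

$$
1-|\zeta|^2=\|\bar PR\Omega\|^2\le\beta^4/4 .
$$

Expanding $p_{i+1}=\langle X^\dagger\Omega|\tilde\rho_i|X^\dagger\Omega\rangle$, we find

$$
|p_{i+1}-p_i|\le\tfrac14\beta^4+\beta^2\|\tilde v_i\|+\tfrac14\beta^4\le2\beta^4 . \tag{S9}
$$

The parameters in Eq. (9) satisfy $4n_{\rm cyc}\beta^4\le\delta/2$. If the initial state is $\Omega$, the probability of never forming a molecule is therefore at least

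$$
p_{n_{\rm cyc}}\ge1-2n_{\rm cyc}\beta^4\ge1-\delta .
$$

If the initial state is orthogonal to $\Omega$, so is its molecule-free part. Then $p_0=0$, and Eq. (S9) gives $p_i\le\delta/4$ throughout. Using $\Lambda\ge\gamma\bar P$ in Eq. (S8),

$$
w_{i+1}\le w_i-2q(w_i-p_i)+\tfrac14\beta^4w_i\le(1-q)w_i+2qp_i .
$$

Iteration yields

$$
w_i\le e^{-qi}+\delta/2 . \tag{S10}
$$

### D. The remaining molecules

Divide the readout into $J$ blocks of $\lceil\ell/q\rceil$ cycles each, and note that $e^{-\ell}=\delta/(2J)$. By Eq. (S10), the probability that no molecule has been removed by the end of the first block is at most $\delta/(2J)+\delta/2$.

If between $1$ and $J-1$ molecules have been removed, then $N_*<N'<N$. Each further cycle then forms a molecule with conditional probability at least $q$. A later block therefore fails to add a molecule with probability at most $\delta/(2J)$.

Summing over the blocks, the probability of obtaining fewer than $J$ molecules is at most $\delta$. This proves (II).

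## IV. Fisher Information

### A. The ramp

For $\alpha\ne0$, a phase rotation of the molecular field makes $\alpha$ negative. In the site basis, the off-diagonal elements of $H$ are then nonpositive and connect all configurations with $\hat N=N$. The ground state is therefore unique.

First raise $\epsilon$ until $\Omega$ is the unique ground state of $H_0$ on the whole sector $\hat N=N$. Then lower $|\alpha|$ to zero. Along this compact path the gap is continuous and positive.

By the adiabatic theorem [20], the ramp propagator $U_r$ satisfies $\|U_r\psi_0-\Omega\|\le\kappa_1$ after a choice of phase, with $\kappa_1\to0$ as the ramp is slowed. A rotation in the plane of these two vectors gives a unitary $U_0$ with

$$
U_0\psi_0=\Omega,\qquad\|U_r-U_0\|\le\kappa_1 .
$$

### B. The bound

Let $\mathsf E$, with $0\le\mathsf E\le1$, be the measurement operator for registering at least one molecule during the chain reaction. By (II),

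$$
\langle\Omega|\mathsf E|\Omega\rangle\le\delta,\qquad
\bar P\mathsf E\bar P\ge(1-\delta)\big[1-(1-\eta)^J\big]\bar P . \tag{S11}
$$

The Cauchy-Schwarz inequality gives $\|\bar P\mathsf E\Omega\|\le\sqrt\delta$. Set $A=U_0^\dagger\bar P\mathsf E\bar PU_0$. Then $A\psi_0=0$, $0\le A\le1$, and

$$
\|U_r^\dagger\mathsf EU_r-A\|\le\kappa:=\delta+\sqrt\delta+2\kappa_1 . \tag{S12}
$$

The Dyson expansion bounds the $j$th derivative of $\psi_\theta$ by $G^j$. Let $\chi$ be the part of $\partial_\theta\psi_\theta|_{\theta=0}$ orthogonal to $\psi_0$. Then

$$
I_Q(\theta)=4\|\chi\|^2+O(\theta).
$$

Here and below, the implied constants depend only on $G$.

Let $p(\theta)$ be the probability of registering a molecule, and put $z=\langle\chi|A|\chi\rangle$. Taylor's theorem and Eq. (S12) give

$$
p=z\theta^2+O(|\theta|^3+\kappa),\qquad p'=2z\theta+O(\theta^2+\kappa). \tag{S13}
$$

Reducing the count to a binary outcome cannot increase the CFI. Using $(p'-2p/\theta)^2\ge0$, we obtain for $0<|\theta|\le1$

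$$
I_C\ge\frac{p'^2}{p}\ge\frac{4p'}{\theta}-\frac{4p}{\theta^2}
=4z-O\Big(|\theta|+\frac{\kappa}{\theta^2}\Big). \tag{S14}
$$

(If $p=0$, then $p'=0$ and the lower bound is trivial.) Equation (S11) gives

$$
z\ge(1-\delta)\big[1-(1-\eta)^J\big]\|\chi\|^2 .
$$

Since $\delta\le\kappa$, this proves the lower bound in Eq. (10). The upper bound is the Braunstein-Caves inequality [4].

### C. Extensions

**Random signals.** Suppose that $V(t)$ is drawn from a $\theta$-independent distribution with a common bound $G$. The readout is the same for all realizations, so Eq. (S13) can be averaged. Equation (S14) then bounds $I_C$ in terms of the averaged QFI. By convexity, the latter is at least the QFI of the averaged state, and Eq. (10) follows.

**Other probes.** Suppose that the unperturbed final state is obtained from $\Omega$ with the controls $\alpha(t)$ and $\epsilon(t)$. The closure of the set of control propagators is a closed subsemigroup of a compact unitary group, and hence a group. The preparation can therefore be inverted to any accuracy $\kappa_1$. This inverse replaces the ramp.

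**Background counts.** Use the event that the total count is at least $\eta J/2$. The first bound in Eq. (S11) becomes $\delta+\delta_b$. By the Chernoff bound, $J$ or more molecules fail to produce this event with probability at most $e^{-\eta J/8}$. The rest of the proof is unchanged.

## V. Phonon-Molecule Conversion in Bogoliubov Theory

Write the mean fields as

$$
\langle a_x\rangle=\sqrt{n(1-2|y|^2)}\,e^{i\varphi},\qquad
\langle m_x\rangle=\sqrt n\,y\,e^{2i\varphi}.
$$

Eliminating $\dot\varphi$ from the mean-field equations gives

$$
i\dot y=\big[\nu+O(|y|^2)\big]y+\alpha\sqrt{n/2}\,(1-2|y|^2)-2\sqrt{2n}\,\mathrm{Re}(\alpha^*y)\,y . \tag{S15}
$$

For small $y$, this real-linear equation can be solved for $\alpha$. We may therefore prescribe $y(t)$ and let it define the pulse. The solution is

$$
\sqrt{2n}\,\alpha=2(i\dot y-\nu y)+\text{cubic terms}. \tag{S16}
$$

Rotate the atomic and molecular fluctuations by the phases $\varphi$ and $2\varphi$. The number-conserving Bogoliubov expansion [21] then gives, for $k\ne0$,

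$$
\begin{aligned}
H_2={}&\sum_k\Big[\omega_kb_k^\dagger b_k+\Big(\nu+\frac{e_k}{2}\Big)m_k^\dagger m_k\Big]\\
&+\sum_k\Big\{m_k^\dagger\big[g_{am}ny\,(a_k+a_{-k}^\dagger)+\sqrt{2n}\,\alpha\,a_k\big]+\text{h.c.}\Big\},
\end{aligned} \tag{S17}
$$

up to terms of second order in $y$ and $\alpha$. Here $a_k=u_kb_k+v_kb_{-k}^\dagger$, with $u_k\pm v_k=(e_k/\omega_k)^{\pm1/2}$. At fixed $N$, the $k=0$ molecular fluctuation is a free oscillator of frequency $\nu$ to the same order.

For $y\propto e^{-i(\nu-\sigma_k)t}$, Eq. (S16) gives $\sqrt{2n}\,\alpha=-2\sigma_ky$. The resonant coefficient of $m_k^\dagger b_k$ is thus

$$
y\,\big[g_{am}n(u_k+v_k)-2\sigma_ku_k\big]=y\,\Gamma_k .
$$

To obtain Eq. (12), we used

$$
\frac{2\sigma_ku_k}{u_k+v_k}=\Big(\omega_k-\frac{e_k}{2}\Big)\Big(1+\frac{\omega_k}{e_k}\Big)=2g_an+\frac{e_k+\omega_k}{2}.
$$

Both $\sigma_k$ and $\Gamma_k$ depend on $k$ only through $e=e_k$. Moreover, $\sigma$ is positive and strictly increasing for $e>0$. Take a smooth function $\phi$ supported in $(0,1)$ with unit integral, and choose

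$$
y(t)=\frac{\pi}{2T}\,\phi(t/T)\sum_{e>0}\frac{e^{-i(\nu-\sigma_e)t}}{\Gamma_e}, \tag{S18}
$$

where the sum runs over the distinct values of $e_k$. Since $y(T)=0$, no molecular condensate remains.

In the interaction picture, the resonant part of Eq. (S17) is

$$
\frac{\pi}{2T}\,\phi(t/T)\sum_{k\ne0}\big(m_k^\dagger b_k+b_k^\dagger m_k\big),
$$

which generates $m_k(T)=-ib_k(0)$.

Every other term of order $1/T$ oscillates at one of the nonzero frequencies $\pm(\sigma_e-\sigma_{e'})$, with $e\ne e'$, or $\pm(\omega_k+e_k/2+\sigma_e)$. The Heisenberg equations form a finite linear system whose coefficients are $O(1/T)$, so their propagator is bounded uniformly in $T$. One integration by parts shows that the oscillating terms change it by $O(1/T)$. The terms containing $\phi'$ and the second-order terms have size $O(T^{-2})$, and also contribute $O(1/T)$. This establishes Eq. (13).

The corresponding Gaussian unitaries converge strongly, up to a phase. Hence $p$ and $p'$ converge at fixed $\theta$ as $T\to\infty$. In this limit the phonon vacuum yields no count, and every state orthogonal to it yields a count with probability at least $\eta$. Equation (S14), with $\kappa=0$ and $\theta\to0$, then gives $I_C\ge\eta I_Q$.
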